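# Free lattices have no finite equational rewrite system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no finite non-empty set of rewrite rules gives lattice terms unique normal forms modulo a finite set of equations, whatever those equations are. Termination is not assumed. Freese, Ježek and Nation proved this when the equations are associativity and commutativity. We also prove that no finite set of lattice identities gives unique normal forms under ordered rewriting. These results answer Pedersen's question (Problem 32 of the RTA list) negatively for the two standard forms of equational rewriting in the language of lattices. Both proofs use Whitman's cut-free calculus to analyse all the terms that represent a given element of a free lattice.

## I. Introduction

### A. Lattice terms, and Pedersen's question

The two expressions
$$x\vee\big((x\vee y)\wedge(x\vee z)\big)\qquad\text{and}\qquad (x\vee y)\wedge(x\vee z)$$
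take the same value in every lattice. Can every such coincidence be detected by simplifying both sides with a fixed finite list of rules?

For groups the answer is yes [8]. For distributive lattices it is also yes, provided one rewrites modulo associativity and commutativity (AC) [12]. Lattices look equally promising. Whitman [13] solved their word problem, and showed that every term has a shortest equivalent, unique up to AC.

In 1991 Pedersen asked: "Is there a finite term-rewriting system of some kind for free lattices?" This is Problem 32 of the RTA list [2], [3]. Freese, Ježek and Nation ruled out the most obvious kind by proving that there is no finite convergent system modulo AC [4], [5, Ch. XII]. The list also credits them with the statement for normal form systems modulo AC, as the solution of its Problem 77. Problem 32 is still listed as open, with a comment pointing to the bi-rewrite systems of Levy and Agustí [10]. Those are pairs of systems that prove inequalities by making terms smaller or larger.

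### B. Beyond associativity and commutativity

There are two standard ways to handle equations that cannot be oriented. The first is to collect them in a set $E$ and rewrite $E$-classes of terms [7], [9]. Nothing requires $E$ to be AC, and a larger $E$ can do much more. Consider the terms
$$x\vee\big((x\vee y_1)\wedge\dots\wedge(x\vee y_n)\big).$$
To see that the first $x$ is superfluous, one has to inspect all $n$ factors. But if we add the identity from the start of the paper to AC, then all these simplifications become consequences of $E$. In general, a single rewrite step modulo $E$ can hide an arbitrarily long computation. We show that this extra power is still insufficient.

**Claim I.1.** *Let $E$ be any finite set of lattice identities. No finite non-empty set of rules gives lattice terms unique normal forms modulo $E$.*

The empty set of rules has to be excluded, since one could otherwise put all the lattice axioms in $E$.

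The second way is *ordered rewriting*, where an equation may be used in whichever direction decreases a fixed well-order on terms. This handles semilattices and Boolean rings, for example [11].

**Claim I.2.** *No finite set of lattice identities gives unique normal forms under ordered rewriting, for any total reduction order on the terms over five or more generators.*

Pedersen's wording is open-ended. These claims settle his question for both kinds of rewriting on terms built from $\wedge$ and $\vee$. They say nothing about conditional rules or auxiliary function symbols.

### C. A proof-theoretic obstruction

A cut-free derivation of an inequality shows which leaves of a term it uses. If a leaf of $u$ is needed for neither $u\le w$ nor $w\le u$, then anything can be put in its place, including a redex. So a normal form has no such leaf, and neither does any term in its $E$-class.

This restricts the computations that $E$ can perform. We construct an irreducible term with two variables $x,x'$ that no such computation ever compares. Identifying $x$ with $x'$ therefore leaves the term irreducible. However, the identification also makes one argument of its top join redundant, which gives a contradiction.

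### D. Outline

Section II contains the facts we need about the lattice order. Section III proves Claim I.1, and Section IV proves Claim I.2. The only external result used in the proofs is Whitman's theorem, stated below.

## II. Cut-free derivations for the lattice order

### A. Definitions and terminology

A **term** is a finite binary tree whose internal nodes are labelled $\wedge$ or $\vee$ and whose leaves are labelled by variables from an infinite supply. Terms are not identified modulo AC. We use the same letter for a node and for the subterm rooted there. Depth and height are counted in edges. Every term is a join of one or more terms that are not joins, called its **joinands**.

We write $s\le t$ if this inequality holds in all lattices, and $s\equiv t$ if $s\le t\le s$. A variable of $s$ is **essential** if it occurs in every term equivalent to $s$. The **dual** of a term or statement is obtained by exchanging $\wedge$ and $\vee$ and reversing the order.

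Whitman's theorem [13], [5, Ch. I] says that $s\le t$ holds exactly when it can be derived from the axioms $z\le z$, for variables $z$, by the rules
$$
\frac{s_1\le t\quad s_2\le t}{s_1\vee s_2\le t}\qquad
\frac{s\le t_i}{s\le t_1\vee t_2}\qquad
\frac{s_i\le t}{s_1\wedge s_2\le t}\qquad
\frac{s\le t_1\quad s\le t_2}{s\le t_1\wedge t_2}.
$$
There is no cut (transitivity) rule. Inspecting the last rule of a derivation gives the following properties, where $z$ is a variable.

- **(P)** If $z\le t_1\vee t_2$, then $z\le t_i$ for some $i$. If $s_1\wedge s_2\le z$, then $s_i\le z$ for some $i$.
- **(W)** If $s_1\wedge s_2\le t_1\vee t_2$, then for some $i$ either $s_i\le t_1\vee t_2$ or $s_1\wedge s_2\le t_i$.

In particular, whether $s\le z$ depends only on the tree of operations of $s$ and on which leaves are labelled $z$.

If $o$ is a leaf of $u$, we write $u^o$ for the result of relabelling that one leaf with a fresh variable. The leaf is **raisable** in $u$ if $u^o\le u$, and **lowerable** in $u$ if $u\le u^o$. For example, both leaves of $x\wedge x$ are raisable, and both leaves of $x\vee x$ are lowerable.

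**Proposition II.1.** *Suppose $s\le t$. If $o$ is a leaf of $s$ whose variable does not occur in $t$, then $s^o\le t$. If $o$ is a leaf of $t$ whose variable does not occur in $s$, then $s\le t^o$.*

*Proof.* Let $z$ be the variable at $o$ and $z'$ the fresh variable. In the first case, $s^o\le s[z:=z\vee z']\le t$. The second case is dual. ∎

We say that $s$ is **tight for** $t$ if $s\le t$, but $s^o\not\le t$ for every leaf $o$ of $s$.

**Proposition II.2.** *Let $s$ be tight for $t$.*

1. *Every variable of $s$ occurs in $t$. In particular, $s\equiv t$ if $t$ is a variable.*
2. *Every joinand of $s$ is tight for $t$.*
3. *If $s\le t'\le t$, then $s$ is tight for $t'$.*
4. *If $s$ is not a join and $t=t_1\vee t_2$, then $s$ is tight for $t_1$ or for $t_2$.*

*Proof.* Part 1 follows from Proposition II.1, and parts 2 and 3 are immediate. For part 4, note that if $s$ is a meet then neither of its arguments is below $t$, since a leaf of the other argument would violate tightness. So $s\le t_i$ for some $i$, by (W) or (P), and part 3 applies. ∎

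### B. Trunks

Let $w=a\vee b$ and $u\equiv w$. We describe the first phase of a cut-free search for a derivation of $u\le w$. Start at the root of $u$, and treat each visited node $s\le w$ as follows.

- If $s\le a$ or $s\le b$, stop. We call $s$ a **block**, and more precisely an **$a$-block** or a **$b$-block**. It may be both.
- Otherwise, if $s$ is a join, visit both children.
- Otherwise $s$ is a meet, by (P), and one of its children is below $w$, by (W). Visit one such child, and call the other child a **guard**.

The visited nodes form a **trunk** of $u$. Every other node lies inside a block or a guard, and every leaf lies in exactly one block or guard.

A term $c\le w$ is **prime below** $w$ if it is a variable, or a meet neither of whose arguments is below $w$. For such a term, $c\le s\vee s'\le w$ implies $c\le s$ or $c\le s'$, by (P) or (W). Hence there is a path in the trunk, from the root to a block, all of whose nodes are $\ge c$. We call it a **$c$-path**. A guard is **along** the path if its parent is on the path.

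**Proposition II.3.** *Let $o$ be a leaf of $u$.*

1. *If $o$ lies in a guard, or in a block $s$ with $s^o\le w$, then $o$ is raisable.*
2. *If $o$ lies neither in the final block of a given $c$-path nor in a guard along it, then $c\le u^o$.*

*Proof.* In the first case, induction upwards from the blocks shows that every trunk node remains $\le w$ after relabelling $o$. In the second case, the final block and the guards along the path are unchanged and are $\ge c$. So every node of the path remains $\ge c$. ∎

**Definition II.4.** A join $a\vee b$ is **sharp** if $a$ and $b$ are incomparable and both are prime below $a\vee b$. Sharp meets are defined dually. A term is **hereditarily sharp** if all its non-variable subterms are sharp.

If $a\vee b$ is sharp, then an $a$-path cannot end in a $b$-block, so it ends in a block equivalent to $a$. The same holds with $a$ and $b$ exchanged.

To **prune** a term is to replace, any number of times, a node by one of its own subterms. A **variant** of a term is obtained by swapping the two arguments at some of its nodes.

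**Lemma II.5.** *If $w$ is hereditarily sharp and $u\equiv w$, then $u$ can be pruned to a variant of $w$. In particular, all variables of $w$ are essential.*

*Proof.* By induction on $w$. If $w$ is a variable, it must occur in $u$. If $w=a\vee b$, an $a$-path and a $b$-path end in distinct blocks, equivalent to $a$ and $b$. The paths separate at a join, because a meet has at most one child in the trunk. Prune $u$ to the join of these two blocks and apply the induction hypothesis to each. The case of a meet is dual. ∎

### C. Two families of terms

Fix distinct variables $p_0,p_1,p_2,x,x',y$, and read the indices of the $p_j$ modulo 3. Define
$$
\begin{aligned}
a_0&=p_0\wedge x, & a_j&=p_j\wedge(p_{j+1}\vee a_{j-1}),\\
b_0&=y\wedge\big(p_2\vee(p_0\wedge x')\big),\qquad & b_j&=p_j\wedge(p_{j+1}\vee b_{j-1})
\end{aligned}
$$
for $j\ge1$. Let $\theta$ be the substitution $[x':=x]$. Since $b_0\theta\le p_2\vee a_0$, we have $b_1\theta\le a_1$, and so
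$$b_n\theta\le a_n\qquad(n\ge1).\tag{1}$$

We will also need to replace $x'$ by larger terms. Call $v$ a **plug** if it contains none of $p_0,p_1,p_2,x,y$ and the meet $p_0\wedge v$ is sharp. For example, $x'$ is a plug. Write $b_n(v)=b_n[x':=v]$.

Put $e_n=a_n[x:=p_2]$. Both $e_1$ and $b_1(v)[y:=p_2]$ are equivalent to $p_1\wedge p_2$, which is below $a_1$ and $b_1(v)$. Therefore
$$e_n\equiv b_n(v)[y:=p_2],\qquad e_n\le a_n,\qquad e_n\le b_n(v)\qquad(n\ge1).\tag{2}$$

Each of $a_n$ and $b_n(v)$ is built along a **spine** $t_0,t_1,t_2,\dots$. Here $t_0$ is $x$ or $v$ respectively, $t_i=\ell_i\wedge t_{i-1}$ for odd $i$, and $t_i=\ell_i\vee t_{i-1}$ for even $i\ge2$. The variables $\ell_1,\ell_2,\dots$ are
$$p_0,p_2,p_1,p_0,p_2,p_1,\dots\ \text{ for }a_n,\qquad p_0,p_2,y,p_2,p_1,p_0,p_2,p_1,\dots\ \text{ for }b_n(v).$$

**Lemma II.6.** *Let $v$ be a plug and $n\ge1$. On both spines, every $t_i$ with $i\ge1$ is sharp, and no variable is below $t_i$ when $i$ is odd. The join $a_n\vee b_n(v)$ is also sharp. In particular, $a_n\vee b_n$ is hereditarily sharp.*

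*Proof.* No variable is below $t_1$, since $p_0$ does not occur in $t_0$. For odd $i\ge3$, a variable below $t_i$ must be $\ell_i$. As $\ell_i\ne\ell_{i-1}$, it is then below $t_{i-2}$ by (P). So by induction no variable is below $t_i$ for odd $i$. Likewise no variable is above $t_i$ for even $i\ge2$, starting from $t_2\not\le p_2$.

Let $i\ge2$ be even, so that $t_i=\ell_i\vee(\ell_{i-1}\wedge t_{i-2})$. We have $\ell_i\not\le t_{i-1}$, and $\ell_i$ is the only variable below $t_i$. Thus $\ell_{i-1}\not\le t_i$. We also have $t_{i-2}\not\le t_i$:

- (Case $i\ge4$ and $\ell_{i-2}\ne\ell_i$): the variable $\ell_{i-2}$ is below $t_{i-2}$ but not below $t_i$.
- (Case $i=2$): evaluate in the two-element lattice, with $p_0=p_2=0$ and all other variables equal to $1$.
- (Case $i=4$ in $b_n(v)$): evaluate with $p_2=y=0$ and all other variables equal to $1$.

So $t_{i-1}$ is prime below $t_i$. By (P) this also gives $t_{i-1}\not\le\ell_i$, and hence $t_i$ is sharp. For odd $i\ge3$ the argument is dual, and there $\ell_{i-2}\neq\ell_i$ always holds. The meet $t_1$ is either $p_0\wedge x$ or $p_0\wedge v$, and both are sharp.

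No variable is below $a_n\vee b_n(v)$, whereas each argument of $a_n$ or $b_n(v)$ is above a variable. So both terms are prime below their join. It remains to show that they are incomparable.

If $a_n\le b_n(v)$, then substituting $p_2$ for $y$ gives $a_n\equiv e_n$ by (2). If $b_n(v)\le a_n$, then substituting $p_2$ for $x$, and $x'$ for every variable of $v$, gives $b_n\equiv e_n$. Both conclusions contradict Lemma II.5, since $a_n$ and $b_n$ are hereditarily sharp and $e_n$ contains neither $x$ nor $y$. ∎

The repetition of the three variables $p_j$ prevents a derivation from skipping levels of the spine. The next two lemmas make this precise.

**Lemma II.7 (Rigidity).** *Let $v$ be a plug and $n\ge2$. If $s$ is tight for $a_n$, then $s\le b_n(v)$ or $s\equiv a_n$.*

*Proof.* We use Proposition II.2 throughout. First we prove the following statement by induction on $j\ge0$:

> If $s$ is tight for $a_j$, is not a join, contains $x$, and satisfies $s\not\le p_{j-1}$, then $s\equiv a_j$.

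For $j=0$, the variables of $s$ are among $p_0$ and $x$, so $s\ge a_0$.

Let $j\ge1$ and put $d=p_{j+1}\vee a_{j-1}$. No variable is below $a_j$, so $s=s_1\wedge s_2$. By (P) we may assume $s_1\le p_j$. Applying (W) to $s\le d$ leaves four cases, of which three are impossible:

- (Case $s\le p_{j+1}$): then $s\le p_j\wedge p_{j+1}\le a_j$. So $s$ is tight for $p_j\wedge p_{j+1}$ and cannot contain $x$.
- (Case $s\le a_{j-1}$): then $s\le p_{j-1}$, contrary to assumption.
- (Case $s_1\le d$): then $s_1\le a_j$, and any leaf of $s_2$ violates tightness.

Hence $s_2\le d$. It follows that $s_1$ is tight for $p_j$ and $s_2$ is tight for $d$. Thus $s_1\equiv p_j$, and $x$ occurs in $s_2$.

Each joinand of $s_2$ is tight for $p_{j+1}$ or for $a_{j-1}$. Since $s\not\le a_{j-1}$, some joinand is equivalent to $p_{j+1}$. A joinand containing $x$ is not below $p_{j+1}=p_{j-2}$, since it would then be tight for that variable. So it is tight for $a_{j-1}$, and is equivalent to $a_{j-1}$ by induction. Therefore $s_2\equiv d$ and $s\equiv a_j$.

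Now let $s$ be tight for $a_n$ with $s\not\le b_n(v)$, and choose a joinand $s'\not\le b_n(v)$. It contains $x$, since otherwise $s'\le e_n\le b_n(v)$. It is not below $p_{n-1}$, since $s'\le p_n$ and $p_n\wedge p_{n-1}\le b_n(v)$. So $s'\equiv a_n$, and hence $s\equiv a_n$. ∎

**Lemma II.8 (Descent).** *Let $k\ge1$ and $s\le b_{3k}$. Let $o$ be a leaf of $s$, labelled $x'$, such that $s^o\not\le b_{3k}$. Then the path from the root of $s$ to $o$ contains a node $\nu$ of depth at least $k$, and a node $\mu$ within $\nu$, such that*
$$\nu\not\le p_0\qquad\text{and}\qquad\mu\le y.$$

*Proof.* Say that a node $r$ on this path *answers* a term $t$ if $r\le t$ and $r^o\not\le t$. Let $\ell$ be a variable other than $x'$. By Proposition II.1, $r\le\ell$ implies $r^o\le\ell$.

- If $r$ answers $\ell\wedge t$, then $r\le\ell$ and $r$ answers $t$.
- If $r$ answers $\ell\vee t$, then $r\not\le\ell$, and some node within $r$ answers $t$.

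Only the last assertion needs an argument. Let $r'$ be the deepest node on the path that answers $\ell\vee t$. It is not a join, since its child on the path would also answer $\ell\vee t$.

Suppose $r'$ is a meet, with child $r_1$ on the path and other child $r_2$. Since $r'^{\,o}\not\le\ell\vee t$, neither $r_1^o$ nor $r_2$ is below $\ell\vee t$. By the choice of $r'$, neither is $r_1$. So (W) gives $r'\le\ell$ or $r'\le t$. If $r'$ is a variable, (P) gives the same conclusion. As $r'\not\le\ell$, the node $r'$ answers $t$.

Starting from the root, we therefore obtain a weakly descending sequence of nodes answering the successive spine terms of $b_{3k}$. Consider those answering the $2k$ terms
$$b_{3k},\quad p_0\vee b_{3k-2},\quad b_{3k-3},\quad\dots,\quad b_3,\quad p_0\vee b_1.$$
They are alternately $\le p_0$ and $\not\le p_0$, so consecutive ones are distinct. Let $\nu$ be the last of them. Its depth is at least $2k-1\ge k$. Let $\mu$ be the node of the sequence answering $b_0$. ∎

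### D. Lifting matches

Call a term $u$ **$k$-stable** if the following holds: whenever two nodes $s,s'$ have depth at most $k$ within some node of $u$, and $s\theta=s'\theta$, then $s$ and $s'$ are already equal as terms.

**Proposition II.9.** *Let $u$ be $k$-stable and let $l$ have height at most $k$. If $u\theta$ has the subterm $l\sigma$ at some position, then $u$ has a subterm $l\sigma'$ at that position, with $(z\sigma')\theta=z\sigma$ for every variable $z$ of $l$.*

*Proof.* The terms $u$ and $u\theta$ have the same tree of operations. Define $z\sigma'$ to be the subterm of $u$ corresponding to an occurrence of $z$ in $l$. By stability, all occurrences of $z$ give the same term. ∎

## III. Rewriting modulo equations

### A. Normal form systems

Let $E$ be a set of lattice identities, and let $=_E$ be the equational theory it generates. Let $R$ be a set of rules $l\to r$ with $l\equiv r$. A term is **reducible** if it is $E$-equal to a term containing an instance of a left-hand side of $R$. Otherwise it is **irreducible**.

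**Definition III.1.** The pair $(R,E)$ is a **normal form system** for lattices if every term is equivalent to an irreducible term, and any two equivalent irreducible terms are $E$-equal.

This includes every presentation of lattice theory whose rewrite relation on $E$-classes is confluent and terminating, or just confluent and weakly normalizing.

**Theorem III.2.** *There is no normal form system $(R,E)$ for lattices with $E$ finite and $R$ finite and non-empty.*

Throughout this section, $(R,E)$ is a normal form system with $R\ne\emptyset$. Finiteness is used only at the end. The dual of a normal form system is again one, so each lemma has a dual version. Our aim is to find an irreducible term whose whole $E$-class is $k$-stable.

**Proposition III.3.**

1. *Subterms of irreducible terms are irreducible. If an instance $u\sigma$ is irreducible, then so is $u$.*
2. *Replacing a node of an irreducible term by an equivalent irreducible term preserves irreducibility.*
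3. *Every variable of an irreducible term is essential.*
4. *No leaf of an irreducible term is both raisable and lowerable.*

*Proof.* Part 1 holds because reducibility is preserved by contexts and substitutions. In particular, irreducibility is invariant under renaming variables. Part 2 holds because the two subterms are $E$-equal.

For part 3, let $z$ be an inessential variable of an irreducible term $u$, and let $z'$ be fresh. Then $u[z:=z']$ is irreducible and equivalent to $u$, so $u=_Eu[z:=z']$. Substituting a left-hand side of $R$ for $z'$ shows that $u$ is reducible, a contradiction.

For part 4, suppose $o$ is such a leaf of $u$. Then $u^o\equiv u$, and $u^o$ is irreducible by part 1. Its fresh variable contradicts part 3. ∎

An irreducible term is **short** if no equivalent irreducible term has fewer leaves. By parts 1 and 2, no node of a short term is equivalent to one of its own proper subterms.

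**Lemma III.4.** *Both operations are associative and commutative modulo $E$.*

*Proof.* An irreducible term equivalent to $x\vee y$ contains a join. So $x\vee y$ and $y\vee x$ are irreducible, and hence $E$-equal.

Let $u$ be a short term equivalent to $x\vee y\vee z$. Its variables are exactly $x,y,z$. Suppose one of its joinands is a meet $s\wedge s'$, and let $S$ be the set of variables below this meet.

Any leaf $o$ of the meet is raisable, because the argument not containing $o$ is below $x\vee y\vee z$. If the variable at $o$ is not in $S$, then $o$ is also lowerable. Indeed, that variable is below another joinand by (P), and the other two variables remain below $u^o$ by Proposition II.1.

So all variables of the meet belong to $S$. Then $s\le\bigvee S\le s\wedge s'$, contradicting shortness.

Thus $u$ is a join of at least three leaves. By commutativity and Proposition III.3(1), the terms $(x\vee y)\vee z$ and $(y\vee z)\vee x$ are irreducible. They are therefore $E$-equal, which gives associativity. Meets are dual. ∎

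**Lemma III.5.** *Let $u\equiv a\vee b$ be irreducible, and fix a trunk of $u$. Every variable of a $b$-block occurs in $b$, and every variable of an $a$-block occurs in $a$.*

*Proof.* Let $o$ be a leaf of a $b$-block $s$ whose variable does not occur in $b$. By Proposition II.1 we have $s^o\le b$, so $o$ is raisable. We also have $b\le u^o$.

We show that $c\le u^o$ for every term $c\le a\vee b$, by induction on $c$. If $c$ is a join, or a meet with an argument below $a\vee b$, the induction hypothesis applies. Otherwise $c$ is prime below $a\vee b$. If $c\le b$, we are done. If not, a $c$-path cannot end in $s$, and Proposition II.3(2) applies.

Taking $c=u$ shows that $o$ is lowerable, contradicting Proposition III.3(4). The statement for $a$-blocks is symmetric. ∎

### B. Forcing irreducibility

We have not assumed that the irreducible terms are Whitman's canonical forms. The next lemma shows that certain terms must be irreducible in every system.

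**Lemma III.6 (Forcing).** *Let $a\vee b$ be sharp, with $b$ irreducible. Suppose that every term tight for $a$ is either below $b$ or equivalent to $a$. Then $A\vee b$ is irreducible for some term $A$ with $a\le A\le a\vee b$.*

*If $a$ is a variable, the assumption on tight terms is automatic, and $a\vee b$ itself is irreducible.*

*Proof.* Take a short term $u\equiv a\vee b$, together with a trunk, an $a$-path and a $b$-path. A node on both paths is equivalent to $u$, so the paths share only the root. The root is not a block, because $a$ and $b$ are incomparable. So, after commuting if necessary,
$$u=A\vee B,$$
with $A$ on the $a$-path and $B$ on the $b$-path.

Consider a trunk node $r$ on neither path. Every leaf of $r$ is lowerable in $u$ by Proposition II.3(2), and so is not raisable. By Proposition II.3(1), $r$ contains no guard. It is therefore a join of blocks, and each of its $a$-blocks is tight for $a$. By our assumption, $r\le b$ or $r\ge a$.

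Let $s\equiv b$ be the final block of the $b$-path, and suppose it is not the node $B$. Then its parent is not the root. If the parent is a meet, it is equivalent to $s$. If the parent is a join, its other child $r$ is on neither path, so the parent is equivalent to $s$ or to $u$. Each possibility contradicts shortness. Hence $B\equiv b$, and $A\vee b$ is irreducible by Proposition III.3(2).

Now let $a$ be a variable. The assumption on tight terms holds by Proposition II.2(1). A leaf $o$ of a guard along the $a$-path is raisable and satisfies $b\le u^o$. So $a\not\le u^o$, which forces $o$ to be labelled $a$ by Proposition II.1. The guard is then equivalent to $a$, so its parent is below $a$ and would have been a block. Thus there are no such guards, and $A$ is a join of blocks.

If one of these blocks $s$ were below $b$, Lemma III.4 would rearrange $u$ into a short term containing $s\vee B\equiv B$, which is impossible. So all of them are $a$-blocks, and $A\equiv a$. Variables are irreducible, so we may replace $A$ by $a$. ∎

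**Lemma III.7.** *After replacing $(R,E)$ by its dual if necessary, there is an irreducible plug $v$ such that either $v$ has a lowerable leaf, or no irreducible term has a raisable leaf.*

*Proof.* If no irreducible term has a lowerable leaf, dualize and take $v=x'$.

Otherwise, let $v_0$ be an irreducible term with a lowerable leaf, renamed to avoid $p_0,p_1,p_2,x,x',y$. Let $v_1\equiv v_0$ be short, and let $z,z'$ be fresh variables.

- (Case $v_1$ is a variable or a meet): the join $z\vee v_1$ is sharp. Indeed, if an argument of $v_1$ were below $z\vee v_1$, then substituting $v_1$ for $z$ would make that argument equivalent to $v_1$. So $z\vee v_1$ is irreducible by Lemma III.6. Put $v=z\vee v_0$.
- (Case $v_1$ is a join): dually, $z'\wedge v_1$ is irreducible. The join $z\vee(z'\wedge v_1)$ is sharp, and hence irreducible. Put $v=z\vee(z'\wedge v_0)$.

In both cases $v$ is irreducible by Proposition III.3(2), and the lowerable leaf of $v_0$ remains lowerable in $v$ by monotonicity. Finally, $p_0$ and the two arguments of $v$ have pairwise disjoint sets of variables. Evaluation in the two-element lattice then shows that $p_0\wedge v$ is sharp. ∎

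We fix this choice of system and plug for the rest of the section.

**Lemma III.8.** *For every $n\ge2$ there is a term $A$, containing neither $x'$ nor $y$, such that:*

1. *$a_n\le A\le p_n$;*
2. *$w=A\vee b_n$ is irreducible;*
3. *in every term $u=_Ew$, no leaf labelled $x'$ is raisable.*

*Proof.* All spine terms of $b_n(v)$ beyond $v$ are sharp by Lemma II.6. Starting from $v$, the variable case of Lemma III.6 and its dual show successively that they are irreducible. So $b_n(v)$ is irreducible.

By Lemmas II.6 and II.7, we can now apply Lemma III.6 to $a_n\vee b_n(v)$. This gives an irreducible term $A_0\vee b_n(v)$ with $a_n\le A_0\le p_n$. Obtain $A$ from $A_0$ by renaming every variable other than $p_0,p_1,p_2,x$ to a fresh one. This preserves both inequalities.

The term $A_0\vee b_n(v)$ is an instance of $A\vee b_n(v)=w[x':=v]$. So $w[x':=v]$ and $w$ are both irreducible.

For part 3, suppose $u=_Ew$ has a raisable leaf $o$ labelled $x'$. Since $u$ is irreducible, Lemma III.7 says that $v$ has a lowerable leaf $o_1$. The term $U=u[x':=v]$ is $E$-equal to $w[x':=v]$, so it is irreducible.

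Consider the leaf $o_1$ in the copy of $v$ placed at $o$. It is lowerable in $U$ by monotonicity. It is also raisable in $U$: in the inequality $u^o\le u$, substitute $v$ for $x'$ and $v^{o_1}$ for the fresh variable. This contradicts Proposition III.3(4). ∎

### C. The impossibility theorem

**Lemma III.9 (Stability).** *Let $k\ge1$ and $n=3k$, and let $w=A\vee b_n$ be as in Lemma III.8. Then every term $u=_Ew$ is $k$-stable.*

*Proof.* Suppose $s$ and $s'$ have depth at most $k$ within a node $g$ of $u$, and that $s\theta=s'\theta$ but $s\ne s'$. After exchanging them if necessary, there are leaves $o$ of $s$ and $o'$ of $s'$ in the same relative position, labelled $x$ and $x'$ respectively. We show that $o$ is both raisable and lowerable in $u$, contradicting Proposition III.3(4).

Fix a trunk of $u$ for $A\vee b_n$. By Lemma III.5, the $A$-blocks contain neither $x'$ nor $y$, and the $b_n$-blocks do not contain $x$.

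The leaf $o'$ is not raisable. By Proposition II.3(1), it therefore lies in a $b_n$-block $\lambda$ with $\lambda^{o'}\not\le b_n$. The node $g$ contains both $o$ and $o'$, while $\lambda$ does not contain $x$. So $g$ is a proper ancestor of $\lambda$.

Apply Lemma II.8 to $\lambda$ and $o'$. The resulting nodes $\nu$ and $\mu$ have depth greater than $k$ within $g$, so they lie within $s'$. Let $\nu^*$ and $\mu^*$ be the nodes of $s$ in the same relative positions. Both contain $o$. They differ from $\nu$ and $\mu$ only by changes between the labels $x$ and $x'$, so
$$\nu^*\not\le p_0\qquad\text{and}\qquad\mu^*\le y.$$

*The leaf $o$ is raisable.* Every trunk node is below $w\le p_n=p_0$, so $\nu^*$ is not in the trunk. It contains both $x$ and $y$, so it is not inside a block. Hence it lies in a guard, and Proposition II.3(1) applies.

*The leaf $o$ is lowerable.* Since $x$ does not occur in $b_n$, we have $b_n\le u^o$. Let $m$ be the meet of all the variables of $u$ and $u^o$. Both $\mu^*$ and $(\mu^*)^o$ are below $y$, so both become equivalent to $m$ when $m$ is substituted for $y$. Since $y$ does not occur in $A$,
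$$A\le u[y:=m]\equiv u^o[y:=m]\le u^o.$$
Thus $u\equiv A\vee b_n\le u^o$. ∎

*Proof of Theorem III.2.* Suppose $E$ and $R$ are finite. Choose $k\ge1$ bounding the heights of both sides of every equation and rule, and take $w=A\vee b_{3k}$ from Lemma III.8.

We claim that every term $E$-equal to $w\theta$ has the form $u\theta$ with $u=_Ew$. It suffices to consider one step from such a term $u\theta$. The step replaces a subterm $l\sigma$ by $r\sigma$, where $l=r$ or $r=l$ belongs to $E$.

By Lemma III.9 and Proposition II.9, $u$ has a corresponding subterm $l\sigma'$. Every variable of $r$ occurs in $l$, since otherwise we could instantiate an extra variable by a left-hand side of $R$, making $u$ reducible. Replacing $l\sigma'$ by $r\sigma'$ therefore gives a term $u'=_Eu$ such that $u'\theta$ is the result of the step. This proves the claim.

None of these terms $u\theta$ contains an instance of a left-hand side of $R$, because Proposition II.9 would lift that instance to the irreducible term $u$. Hence $w\theta$ is irreducible.

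On the other hand, (1) gives $b_{3k}\theta\le a_{3k}\le A$, so
$$w\theta=A\vee b_{3k}\theta\equiv A.$$
The variable $y$ occurs in $w\theta$ but not in $A$. This contradicts Proposition III.3(3). ∎

### D. Notes

Taking $E=\mathrm{AC}$ recovers the theorem of Freese, Ježek and Nation. In the general case, the additional task is to control an entire $E$-class, which may be infinite and may contain terms far from canonical form. This is the role of Lemmas III.8 and III.9.

Several ingredients of Section II are classical. The use of paths is the join-refinement argument behind canonical forms, and Lemma II.5 is a version of Whitman's theorem that canonical terms are shortest [13], [5, Ch. I]. Terms that cycle through three variables are a familiar way of showing that the free lattice on three generators is infinite. Organizing cut-free proof search into phases, as we did with trunks, is in the spirit of Andreoli's focusing [1].

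## IV. Ordered rewriting

Let $X$ be a set of at least five generators. A **total reduction order** on the terms over $X$ is a well-order $\succ$ such that $s\succ t$ implies $C[s]\succ C[t]$ for every context $C$. The generators are treated as constants, so $\succ$ need not respect substitution.

Given a set $G$ of lattice identities, an **ordered step** replaces a subterm $l\sigma$ by $r\sigma$, where $l=r$ or $r=l$ belongs to $G$ and $l\sigma\succ r\sigma$. Variables of $r$ that are absent from $l$ may be instantiated by any terms over $X$.

**Theorem IV.1.** *For every finite set $G$ of lattice identities and every total reduction order, there are two distinct equivalent terms over $X$ to which no ordered step applies.*

*Proof.* We may assume that $X$ contains $p_0,p_1,p_2,x,y$ but not $x'$.

Every term is greater than its proper subterms. Otherwise totality would give $s\succ C[s]$ for some context $C$, and hence the infinite chain $s\succ C[s]\succ C[C[s]]\succ\cdots$. It follows that pruning never increases a term.

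Let $k\ge1$ bound the heights of the terms in $G$. Among the finitely many variants of $a_k\vee b_k$, choose $u$ so that $u\theta$ is least.

The term $u$ is $k$-stable. To see this, suppose two nodes $s,s'$ violate stability within a node $g$, with $x$ in $s$ and $x'$ in $s'$. Only the root of $u$ contains both variables, so $g$ is the root. The variant of $b_0$ in $u$ has depth $2k+1$, so $s'$ contains $y$. Then $s$ contains both $x$ and $y$, so $s$ is the root. Since $s'$ has the same size, it is the root too, a contradiction.

Now suppose an ordered step leads from $u\theta$ to $t$. By Proposition II.9, the same identity can be applied to $u$, with any extra variables instantiated as in the given step. This yields $u'\equiv u$ with $u'\theta=t$. By Lemmas II.5 and II.6, $u'$ can be pruned to a variant $u''$ of $a_k\vee b_k$. Therefore
$$t=u'\theta\succeq u''\theta\succeq u\theta,$$
contradicting $u\theta\succ t$.

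So no ordered step applies to $u\theta$ or to any of its subterms. One of its two arguments is a variant of $a_k$, and by (1) that argument is equivalent to $u\theta$. ∎
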